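\documentclass[reqno]{amsart}
\usepackage{mathrsfs,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}
\title[Schr\"odinger equations on the modulation algebra]
{Arbitrarily fast growth and universality for defocusing Schr\"odinger equations on the modulation algebra $M_{\infty,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the defocusing nonlinear Schr\"odinger equation has no a priori bound on the modulation algebra $M_{\infty,1}(\R^n)$. This holds for every dimension and every odd power, apart from the integrable cubic equation on the line. For the cubic equation in the plane, the solutions issuing from one fixed ball approximate every Schwartz solution locally uniformly. As an application, arbitrarily small data give global solutions whose amplitude grows faster than any prescribed function of time.
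\end{abstract}

\maketitle

\section{Introduction}

The modulation spaces of Feichtinger \cite{F} have become standard phase spaces for dispersive equations with slowly decaying or non-decaying data. The reasons are that the Schr\"odinger group is bounded on them \cite{BGOR,WZG} and that some of them are algebras. Guo, Chen, Fan and Zhao \cite{GCFZ}, motivated by nonlinear equations, characterized the product inequalities between weighted modulation spaces by discrete H\"older and Young inequalities. Such inequalities control large solutions for a short time. This paper concerns what happens afterwards.

We write $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. Fix an even, nonnegative $\sigma\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. For $k\in\Z^n$, let $\Box_k$ be the Fourier multiplier with symbol $\prod_j\sigma(\xi_j-k_j)$.

\begin{definition}
The modulation space $M=M_{\infty,1}(\R^n)$ consists of all $f\in\mathscr S'(\R^n)$ for which
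\[
\|f\|:=\sum_{k\in\Z^n}\|\Box_kf\|_{L^\infty}<\infty .
\]
\end{definition}

This algebra of bounded functions contains all the spaces $M_{p,1}$, the space $C_b^{n+1}$, and all absolutely convergent sums of plane waves. We study the defocusing equation
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=|u|^{2\kappa}u,\qquad x\in\R^n,\quad \kappa\in\{1,2,\dots\}.
\end{equation}
It is locally well-posed in $M$, with a lifespan and a bound that depend only on $\|u(0)\|$; see \cite{BO}.

We recall what is known beyond this lifespan. The global problem for large data in modulation spaces goes back to the survey of Ruzhansky, Sugimoto and Wang \cite{RSW}. Dodson, Soffer and Spencer \cite{DSS} discuss the growth of solutions with bounded data. Most results concern the integrable case $(n,\kappa)=(1,1)$; see \cite{K1,OW} for finite Lebesgue exponents. In that case Klaus \cite{K2} recently proved global well-posedness in $M_{\infty,1}(\R)$, and Kotani, Wang, Xu and Zhang \cite{KWXZ} treated both signs for data with five derivatives. As far as we know, the only negative results for \eqref{NLS} in $M$ come from blow-up for certain energy-supercritical powers \cite{BCGS,MRRS}. The norm inflation of Bhimani and Carles \cite{BC} takes place at negative regularity, where the local theory already fails.

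The usual way from a local theory to a global one is an a priori estimate. The basic question is therefore whether smooth solutions obey
\begin{equation}\label{apriori}
\|u(t)\|_{L^\infty}\le F\big(t,\|u(0)\|\big)
\end{equation}
for some locally bounded function $F$, however large. We show that the answer is no in every non-integrable case. This includes the two mass-critical equations, cubic in the plane and quintic on the line, from which the cubic and quintic cases in higher dimensions follow.

\begin{theorem}[Failure of a priori bounds]\label{thmA}
Let $(n,\kappa)\ne(1,1)$. There is a constant $C_0$ with the following property. For every $\varphi\in C_c^\infty(\R^n)$ with $\int\varphi=1$ and every $\Lambda>0$, equation \eqref{NLS} has a smooth global solution $u\in C(\R;M)$ such that
\[
\|u(0)\|\le C_0,\qquad \Big|\int u(t,x)\varphi(x)\,dx\Big|\ge\Lambda\quad\text{for all } \tfrac12\le t\le1 .
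\]
If $n=1$ or $(n,\kappa)=(2,1)$, then $u(0)$ can be taken in $\mathscr S(\R^n)$.
\end{theorem}

For the cubic equation in the plane, a bound on the datum gives no local information at all about the solution at a later time.

\begin{theorem}[Universality]\label{thmB}
Let $(n,\kappa)=(2,1)$. There is an absolute constant $C_0$ with the following property. For every solution $w$ of \eqref{NLS} with Schwartz data of any size, and all $R,\eta>0$, there is a solution $u$ with Schwartz data such that
\[
\|u(0)\|\le C_0,\qquad |u(t,x)-w(t,x)|\le\eta\quad\text{for } \tfrac12\le t\le1,\ |x|\le R .
\]
\end{theorem}

The failure of \eqref{apriori} is also visible along a single solution.

\begin{theorem}[Arbitrarily fast growth]\label{thmC}
Let $(n,\kappa)\ne(1,1)$, let $0<\delta\le1$, and let $\Phi:[0,\infty)\to(0,\infty)$ be continuous. There is a global solution $u\in C(\R;M)$ of \eqref{NLS} such that
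\[
\|u(0)\|\le\delta,\qquad \|u(t)\|_{L^\infty}\ge\Phi(t)\quad\text{for all } t\ge C\delta^{-2\kappa},
\]
where $C$ depends only on $n$ and $\kappa$.
\end{theorem}

We do not prove that an individual solution blows up in finite time, so global existence in $M$ is not decided here. Also, the data in Theorem \ref{thmA} contain arbitrarily high frequencies, and we claim nothing about data bounded in a space of positive regularity.

Our strategy is to turn \eqref{NLS} into a control system. A long, fast wave train has modulation norm comparable to its amplitude, whatever its length and speed. Resonant trains that cross a much smaller target act on it as a force, and are hardly depleted by it. The phase along one train can be chosen to cancel the nonlinear detuning of the target. The target can thus become a new train of larger amplitude, which drives the next target. The initial amplitudes spent on the successive stages are summable.

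The paper is organized as follows. Section 2 gives the first reduction, in which fast waves produce one control (Propositions \ref{plane1} and \ref{line1}). Section 3 gives the second reduction, in which iteration produces controls of any size at bounded cost (Propositions \ref{plane2} and \ref{line2}). It ends with the proofs of Theorems \ref{thmA} and \ref{thmB} and a comparison with earlier methods. Section 4 contains the proof of Theorem \ref{thmC} and further applications.

We use the following notation. $A\lesssim B$ means $A\le CB$, where $C$ does not depend on the parameters being varied. We fix $\psi\in C_c^\infty(\R)$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. The letter $L$ denotes a positive integer tending to infinity. A function on $I\times\R^d$, with $I$ a time interval, is called \emph{Schwartz} if it lies in $C^\infty(I;\mathscr S)$. It is \emph{supported in $J$} if it vanishes for $t\notin J$. For $n\le2$, Schwartz data give global Schwartz solutions of \eqref{NLS}; see \cite{Caz}. The same is true of the cubic equation on the line with a Schwartz force, since the mass stays bounded on bounded intervals. These solutions depend smoothly on parameters.

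\section{First reduction}

For a family $f=(f_s)_{s\in S}$ of functions on $\R^n$, put
\[
\|f\|_*=\sum_{k\in\Z^n}\sup_{s\in S}\|\Box_kf_s\|_{L^\infty}.
\]
A function of $(t,x)$ is regarded as a family indexed by $t$. For a single function, $\|f\|_*=\|f\|$.

\begin{lemma}\label{basic}
The following statements hold.
\begin{enumerate}
\item $\sup_s\|f_s\|_{L^\infty}\le\|f\|_*\lesssim\sup_s\|f_s\|_{C_b^{n+1}}$.
\item $\|(f_sg_s)_s\|_*\lesssim\|f\|_*\|g\|_*$.
\item $\|\Box_ke^{it\Delta}f\|_{L^\infty}\lesssim(1+|t|)^{n/2}\|\Box_kf\|_{L^\infty}$.
\item Translations, conjugation, and multiplication by $e^{i\xi\cdot x}$ with $\xi\in\Z^n$ preserve $\|\cdot\|_*$. Multiplications by $e^{i\xi\cdot x}$, $\xi\in\R^n$, and the dilations $f\mapsto f(\lambda\,\cdot)$, $0<\lambda\le1$, are uniformly bounded.
\item If $a\in C_b^\infty(\R^2)$, then $\limsup_{L\to\infty}\|a(x,y/L)\|\lesssim\|(a(\cdot,Y))_{Y\in\R}\|_*$.
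\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1), (3) and (4) are standard; see \cite{BGOR,RSW}. For (2), as in \cite[Proposition 2.6]{GCFZ},
\[
\|\Box_k(f_sg_s)\|_{L^\infty}\lesssim\sum_{|i+j-k|\le C}\|\Box_if_s\|_{L^\infty}\|\Box_jg_s\|_{L^\infty}.
\]
Take the supremum in $s$ and use $l_1*l_1\subset l_1$. For (5), the piece with index $(k,l)$ is at most
\[
C(1+|l|)^{-2}\sup_Y\big(\|\Box_ka(\cdot,Y)\|_{L^\infty}+L^{-2}\|\Box_k\partial_Y^2a(\cdot,Y)\|_{L^\infty}\big),
\]
and we sum over $k$ and $l$.
\end{proof}

In particular, by (1), the norm of a slowly varying function is in the limit bounded by a constant times its supremum.

Let $I\ni0$ be a compact interval; it is $[0,1]$ unless we say otherwise. A sequence $R_L\in C(I;M)$ is called \emph{negligible} if
\[
\sup_{t\in I}\Big\|\int_0^te^{i(t-s)\Delta}R_L(s)\,ds\Big\|\longrightarrow0 .
\]

\begin{lemma}[Stability]\label{stab}
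Let $N_L(t,x,z)$ be polynomials in $z,\bar z$ of bounded degree and without constant term. Assume that their coefficients lie in $C_b^\infty(I\times\R^n)$ and are bounded in $C(I;M)$ uniformly in $L$. Let $F_L$ and $U_L$ be Schwartz, with $U_L$ bounded in $C(I;M)$, and suppose that the residual
\[
(i\partial_t+\Delta)U_L-N_L(U_L)-F_L
\]
is negligible. If $\|u_L(0)-U_L(0)\|\to0$, then for large $L$ the solution of $(i\partial_t+\Delta)u_L=N_L(u_L)+F_L$ exists on $I$, and $\|u_L-U_L\|_{C(I;M)}\to0$. It is Schwartz if $u_L(0)\in\mathscr S$.
\end{lemma}

\begin{proof}
Put $d(t)=\|u_L(t)-U_L(t)\|$. As long as $d\le1$, Duhamel's formula and Lemma \ref{basic} give $d(t)\le o(1)+C|\int_0^td(s)\,ds|$. Gronwall's inequality and the local theory give existence and convergence. The Schwartz class is preserved while the $L^\infty$ norm is bounded, by the usual weighted energy estimates.
\end{proof}

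\begin{lemma}\label{negl}
Let $\xi\in\R^n$ and $\tau\in\R$. Let $r_L(t,x)$ be smooth, and suppose that $r_L$ and each of its $x$-derivatives are bounded uniformly in $t,x,L$. Then $r_Le^{i(L\xi\cdot x-L^2\tau t)}$ is negligible in each of the following cases:
\begin{enumerate}
\item[(a)] $\sup_x\int_0^1|r_L(t,x+2L\xi t)|\,dt\to0$;
\item[(b)] $\tau\ne|\xi|^2$ and $\partial_tr_L$ is uniformly bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
\rho_L(t,x)=\int_0^te^{iL^2(|\xi|^2-\tau)s}\,r_L(s,x+2L\xi s)\,ds .
\]
Then $\rho_L\to0$ uniformly. This is clear in case (a), and in case (b) an integration by parts gives $\rho_L=O(1/L)$. All $x$-derivatives of $\rho_L$ are uniformly bounded, so by interpolation they also tend to zero uniformly. By Galilean invariance, the Duhamel integral is a modulated translate of
\[
\int_0^te^{i(t-s)\Delta}\partial_s\rho_L(s)\,ds=\rho_L(t)+i\int_0^te^{i(t-s)\Delta}\Delta\rho_L(s)\,ds .
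\]
This tends to zero in $C(I;M)$ by Lemma \ref{basic}.
\end{proof}

A term with $\tau=|\xi|^2$ is called \emph{resonant}. Until the proof of Theorem \ref{thmA} we consider only the two \emph{basic cases}: $(n,\kappa)=(2,1)$, and $n=1$ with $\kappa\ge2$. We give the continuous functions on $[\frac12,1]\times\R^n$ a topology $\mathcal T$. For $n=2$ it is that of locally uniform convergence. For $n=1$ it is defined by the seminorms
\[
\sup_{1/2\le t\le1}\Big|\int v(t,x)\varphi(t,x)\,dx\Big|,\qquad\varphi\in C_c^\infty(\R\times\R).
\]

\begin{definition}
We write $\cost(v)$ for the infimum of all $\delta$ such that $v$ lies in the $\mathcal T$-closure of the set of Schwartz solutions $u$ of \eqref{NLS} with $\|u(0)\|\le\delta$. An evolution equation is \emph{$\delta$-admissible} if each of its Schwartz solutions $v$ on $[0,1]$ satisfies
\[
\cost(v)\le\|v(0)\|+\delta .
\]
\end{definition}

Equation \eqref{NLS} is $0$-admissible. The sets $\{\cost\le\delta\}$ are closed, so the cost is lower semicontinuous. Cost and admissibility are preserved by exchanging the coordinates and by the Galilean maps
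\[
v\mapsto e^{i(\xi\cdot x-|\xi|^2t)}v(t,x-2\xi t),\qquad\xi\in\Z^n .
\]
We shall always use Lemma \ref{stab} in the following way. If its equations are $\delta$-admissible for all large $L$, and $U_L\to v$ in $\mathcal T$, then
\begin{equation}\label{lsc}
\cost(v)\le\limsup_{L\to\infty}\|U_L(0)\|+\delta .
\end{equation}

We begin with the plane, with coordinates $(x,y)$. For Schwartz functions $P(t,y)$ and $G(t,x)$, let $E(P,G)$ denote the controlled equation
\[
i\partial_tv+\Delta v=\big(|v|^2+2|P(t,y)|^2\big)v+P(t,y)G(t,x).
\]
Put $X=x/L$, $Y=y/L$ and
\[
\phi_1=Lx-L^2t,\qquad\phi_3=Ly-L^2t,\qquad\phi_2=\phi_1+\phi_3 .
\]

\begin{proposition}[First reduction, the plane]\label{plane1}
There are absolute constants $c_0,C>0$ with the following property. Let $W(t,X)$ be real and Schwartz. Let $a_1,f_1$ be Schwartz functions of $(t,y,X)$, and $a_2,f_2$ Schwartz functions of $(t,X,Y)$, such that
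\begin{align}
i(\partial_t+2\partial_X)a_1+\partial_y^2a_1&=\big(|a_1|^2+2|a_2(t,X,0)|^2+W\big)a_1+f_1,\label{a1}\\
i(\partial_t+2\partial_X+2\partial_Y)a_2&=\big(|a_2|^2+W\big)a_2+f_2.\label{a2}
\end{align}
Put $P(t,y)=a_1(t,y,0)$ and $Q(t)=a_2(t,0,0)$. Assume that $P,Q,W$ vanish for $t\ge\frac12$, and that $|Q|=A>0$ on a compact interval $J\subset(0,\frac12)$. Assume also that
\begin{equation}\label{EL}
i\partial_tu+\Delta u=\big(|u|^2+W\big)u+f_1e^{i\phi_1}+f_2e^{i\phi_2}
\end{equation}
is $\delta$-admissible for all large $L$, and put
\[
\delta'=\limsup_{L\to\infty}\big(\|a_1(0,y,x/L)\|+\|a_2(0,x/L,y/L)\|\big).
\]
Then $E(P,G)$ is $(\delta+\delta'+C\|G\|_*/A)$-admissible for every Schwartz $G$ supported in $J$ with $\|G\|_*\le c_0A$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a third wave.} Let $b(t,x)$ be Schwartz, supported in a compact subset of $(0,\frac12)$, with $\|b\|_*$ below a small absolute constant. We solve
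\begin{equation}\label{a3}
i(\partial_t+2\partial_Y)a_3+\partial_x^2a_3=\big(|a_3|^2+2|a_2(t,0,Y)|^2+W(t,0)\big)a_3
\end{equation}
for $a_3(t,x,Y)$, with $a_3(t,x,0)=b(t,x)$. Let $\tilde b_s(\tau,x)$ be the solution of the cubic equation on the line with $\tilde b_s(0)=b(s)$, where $b$ is extended by zero in time. On the characteristic $Y=2(t-s)$, the last two potentials in \eqref{a3} do not depend on $x$. So we take $a_3=\tilde b_s(t-s,x)$ times the appropriate unimodular function of $(t,s)$. This function is Schwartz, with compact support in $Y$.

The contraction argument in the norm $\|\cdot\|_*$, with index $(s,\tau)\in\R\times[-1,1]$, gives $\|\tilde b\|_*\lesssim\|b\|_*$. By Lemma \ref{basic}(5),
\begin{equation}\label{a3cost}
\limsup_{L\to\infty}\|a_3(0,x,y/L)\|\lesssim\|b\|_* .
\end{equation}

\textbf{Step 2: four-wave interaction.} We claim that
\begin{equation}\label{Eb}
i\partial_tv+\Delta v=\big(|v|^2+2|P|^2+2|b|^2+2|Q|^2+W(t,0)\big)v+2P\overline Qb
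\end{equation}
is $(\delta+\delta'+C\|b\|_*)$-admissible. Let $v$ be a Schwartz solution. Put $a_0=v$, $\phi_0=0$ and
\[
U_L=\sum_{j=0}^3a_je^{i\phi_j}.
\]
This is bounded in $C([0,1];M)$. Since $P,Q,b$ vanish for $t\ge\frac12$, we have $U_L\to v$ in $\mathcal T$. By \eqref{lsc} and \eqref{a3cost}, it suffices to show that the residual of $U_L$ in \eqref{EL} is negligible.

The four frequencies are $L\xi_j$, where $\xi_0,\dots,\xi_3$ are the vertices of the unit square in cyclic order. The term $a_j\bar a_ka_le^{i(\phi_j-\phi_k+\phi_l)}$ is resonant exactly when $(\xi_j-\xi_k)\cdot(\xi_l-\xi_k)=0$. All other terms are negligible by Lemma \ref{negl}(b). With indices modulo $4$, the resonant part of $|U_L|^2U_L$ is
\[
\sum_{j=0}^3\Big[\Big(|a_j|^2+2\sum_{k\ne j}|a_k|^2\Big)a_j+2a_{j+1}\bar a_{j+2}a_{j+3}\Big]e^{i\phi_j}.
\]
The functions $a_0,a_3$ decay rapidly in $x$, and $a_0,a_1$ decay rapidly in $y$, uniformly in $L$. Lemma \ref{negl}(a) therefore allows the following changes, each with an integral of size $O(1/L)$.
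\begin{itemize}
\item For $j=1$, discard the terms containing $a_0$ or $a_3$, and set $Y=0$ in the rest.
\item For $j=3$, discard the terms containing $a_0$ or $a_1$, and set $X=0$ in the rest and in $Wa_3$.
\item For $j=2$, discard the terms containing $a_0$, $a_1$ or $a_3$.
\item For $j=0$, every term decays in both variables, as does $Wa_0$. Set $X=Y=0$.
\end{itemize}
Second derivatives in $X$ and $Y$ carry a factor $L^{-2}$ and are negligible too. What remains of the residual vanishes by \eqref{a1}, \eqref{a3}, \eqref{a2} and \eqref{Eb}. This proves the claim.

\textbf{Step 3: removal of the potential $2|b|^2$.} Let $v$ be a Schwartz solution of $E(P,G)$. Choose $\chi\in C_c^\infty(0,\frac12)$ with $0\le\chi\le1$ and $\chi=1$ on $J$. With a large absolute constant $C_1$, put
\[
\rho=C_1\|G\|_*/A,\qquad\Theta(t)=\int_1^t\big(2\chi^2\rho^2+2|Q|^2+W(s,0)\big)\,ds .
\]
Let $b_0=e^{-i\Theta}G/(2\overline Q)$ for $t\in J$, and $b_0=0$ otherwise. Then $\|b_0\|_*\le\rho/C_1$. By the binomial series and Lemma \ref{basic}(2), the function $c=(\rho^2-|b_0|^2)^{1/2}\in C_b^\infty$ satisfies $\|c\|_*\lesssim\rho$. Define
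\[
b_L=b_0+e^{iL^2t}\chi(t)\psi(x/L)\,c(t,x).
\]
Then $\|b_L\|_*\lesssim\|G\|_*/A$. If $c_0$ is small, Step 2 applies to each fixed $b_L$. Moreover,
\[
|b_L|^2-\chi^2\rho^2=\big(1-\psi(x/L)^2\big)\big(|b_0|^2-\chi^2\rho^2\big)+2\operatorname{Re}\big(e^{iL^2t}\psi(x/L)\,c\,\bar b_0\big).
\]
Put $\tilde v=e^{-i\Theta}v$. Its residual in \eqref{Eb} with $b=b_L$ is
\[
-2\big(|b_L|^2-\chi^2\rho^2\big)\tilde v-2P\overline Q\,(b_L-b_0),
\]
which is negligible by Lemma \ref{negl}. We apply \eqref{lsc} with $U_L=\tilde v$. Since $\tilde v=v$ for $t\ge\frac12$ and $\|\tilde v(0)\|=\|v(0)\|$, the proposition follows.
\end{proof}

On the line we use a single resonance of order $2\kappa+2$. Let $\kappa\ge2$, and define $\nu=(\nu_0,\dots,\nu_{2\kappa})$ by
\[
\nu_0=-2,\qquad\nu_1=\dots=\nu_{\kappa+1}=1,\qquad\nu_{\kappa+2}=\dots=\nu_{2\kappa}=-1 .
\]
Then $\sum\nu_k=0$. Let $e_0,\dots,e_{2\kappa}$ be the standard basis of $\Z^{2\kappa+1}$.

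\begin{lemma}\label{freq}
There are real numbers $\xi_0=0$, $\xi_1=1$ and $\xi_2,\dots,\xi_{2\kappa}\notin\{0,1\}$, with $\sum\nu_k\xi_k=\sum\nu_k\xi_k^2=0$, which have the following property. If $\alpha\in\Z^{2\kappa+1}$ satisfies
\begin{equation}\label{res}
\sum\alpha_k=1,\qquad\sum\alpha_k\xi_k^2=\Big(\sum\alpha_k\xi_k\Big)^2,
\end{equation}
then $\alpha\in e_k+\Z\nu$ for some $k$.
\end{lemma}

\begin{proof}
Put $r=2\kappa-1\ge3$ and $\xi_{2\kappa}=\sum_{k=1}^r\nu_k\xi_k$. Consider the quadratic forms
\[
D_\alpha(\xi_1,\dots,\xi_r)=\sum_{k=1}^r\alpha_k\xi_k^2-\Big(\sum_{k=1}^r\alpha_k\xi_k\Big)^2 .
\]
The remaining requirement $\sum\nu_k\xi_k^2=0$ reads $D_\nu=0$. On the first three variables, $D_\nu$ equals $-2(\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3)$. So $D_\nu$ is indefinite of rank at least three. It is therefore irreducible, and its real zero set contains a smooth hypersurface. A polynomial not divisible by $D_\nu$ vanishes only on a null subset of this hypersurface. Choose a point on it at which no nonzero integral linear form vanishes, and at which $D_\alpha$ vanishes only if it is proportional to $D_\nu$. Rescale so that $\xi_1=1$.

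Let $\alpha$ satisfy \eqref{res}. Adding a multiple of $\nu$ preserves \eqref{res}, so we may assume $\alpha_{2\kappa}=0$. Then $D_\alpha=\lambda D_\nu$ for some $\lambda$, that is,
\[
\alpha_k-\alpha_k^2=\lambda(\nu_k-1),\qquad\alpha_k\alpha_l=\lambda\nu_k\nu_l\qquad(1\le k\ne l\le r).
\]
If $\lambda=0$, then $\alpha_1,\dots,\alpha_r\in\{0,1\}$ and at most one is nonzero, so $\alpha$ is some $e_k$. If $\lambda\ne0$, none of them vanishes. Then $\alpha_1=\alpha_2=1$, so $\lambda=1$ and $\alpha_l=\nu_l$ for $1\le l\le r$. In that case $\alpha=e_{2\kappa}+\nu$.
\end{proof}

Let $\mathcal G$ be the set of real monic polynomials $g(t,\rho)$ of degree $\kappa$ in $\rho$, with coefficients smooth in $t\in[0,1]$. For $g\in\mathcal G$ and smooth complex $\beta(t)$, consider
\begin{equation}\label{Eg}
i\partial_tv+\partial_x^2v=g(t,|v|^2)v+\beta(t)\bar v .
\end{equation}
For smooth $B(t)\ge0$, we call the pair $(g,B)$ \emph{$\delta$-admissible} if \eqref{Eg} is $\delta$-admissible for every smooth $\beta$ with $|\beta|=B$. We shall use the following elementary fact about a real function $\Omega(t)$. Put
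\begin{equation}\label{lock}
h(t)=h(0)\exp\int_0^tB,\qquad\Theta(t)=\int_0^t\Omega,\qquad\beta=iBe^{-2i\Theta},
\end{equation}
where $h(0)>0$. Then $a=he^{-i\Theta}$ solves $i\dot a=\Omega a+\beta\bar a$.

\begin{proposition}[First reduction, the line]\label{line1}
Let $(g,B)$ be $\delta$-admissible, let $\varepsilon>0$, and put
\[
\tilde B(t)=\kappa!\,(\kappa+1)!\,\varepsilon^{2\kappa}\exp\int_0^tB(s)\,ds .
\]
Then $(\tilde g,\tilde B)$ is $(\delta+C\varepsilon)$-admissible for some $\tilde g\in\mathcal G$, where $C$ depends only on $\kappa$.
\end{proposition}

\begin{proof}
In this proof $\phi_k=L\xi_kx-L^2\xi_k^2t$, with $\xi_k$ from Lemma \ref{freq}. For $U=\sum_{k=0}^{2\kappa}z_ke^{i\phi_k}$, each monomial of $g(t,|U|^2)U$ has a phase $\sum\alpha_k\phi_k$ with $\sum\alpha_k=1$ and $\sum|\alpha_k|\le2\kappa+1$. Since $\sum|\nu_k|=2\kappa+2$, Lemma \ref{freq} shows that the resonant terms are of three kinds.
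\begin{enumerate}
\item[(i)] $\alpha=e_k$. These terms sum to $\Omega_k(t,|z_0|^2,\dots,|z_{2\kappa}|^2)z_ke^{i\phi_k}$, where $\Omega_k$ is a real polynomial in the $|z_l|^2$. The polynomial $\Omega_0$ is monic of degree $\kappa$ in $|z_0|^2$.
\item[(ii)] $\alpha=e_0+\nu$. This gives $\kappa!(\kappa+1)!\,z_1\cdots z_{\kappa+1}\bar z_{\kappa+2}\cdots\bar z_{2\kappa}\,\bar z_0$, with phase $0$.
\item[(iii)] $\alpha=e_k\pm\nu$ with $k\ne0$. These have phase $\phi_k$ and contain $z_0$ or $\bar z_0$.
\end{enumerate}

Define $h$ and $\beta$ by \eqref{lock}, with $h(0)=\varepsilon$ and $\Omega=\Omega_1(t,0,h^2,\varepsilon^2,\dots,\varepsilon^2)$. For each $Z\in\R$ solve the ordinary differential equations
\[
i\partial_ta_k=\Omega_k(t,0,|a_1|^2,\dots,|a_{2\kappa}|^2)a_k+\mathbf 1_{\{k=1\}}\beta\bar a_1,\qquad a_k(0,Z)=\varepsilon\psi(Z),
\]
for $1\le k\le2\kappa$. The moduli $|a_k|$ are constant in time for $k\ge2$, and $|a_1|\le h$. So the solution exists on $[0,1]$, is smooth, and has compact support in $Z$. By \eqref{lock} and uniqueness, $|a_1(t,0)|=h(t)$. Put
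\[
\tilde g(t,\rho)=\Omega_0(t,\rho,h^2,\varepsilon^2,\dots,\varepsilon^2).
\]

Let $\tilde\beta$ be smooth with $|\tilde\beta|=\tilde B$. There is a real $\gamma\in C_b^\infty(\R)$ such that
\[
\tilde\beta(t)=\kappa!(\kappa+1)!\,e^{i\gamma(t)}\,(a_1\cdots a_{\kappa+1}\bar a_{\kappa+2}\cdots\bar a_{2\kappa})(t,0),\qquad0\le t\le1 .
\]
Let $v$ be a Schwartz solution of \eqref{Eg} with $(\tilde g,\tilde\beta)$. Define $U_L=\sum z_ke^{i\phi_k}$ by
\[
z_0=v,\qquad z_2=e^{i\gamma(t-x/(2L\xi_2))}a_2(t,x/L^2),\qquad z_k=a_k(t,x/L^2)\quad(k\ne0,2).
\]
The Galilean image of \eqref{Eg} with frequency $L$ is the $\delta$-admissible equation
\[
i\partial_tu+\partial_x^2u=g(t,|u|^2)u+\beta e^{2i\phi_1}\bar u .
\]
We check that the residual of $U_L$ in this equation is negligible.

Nonresonant terms are covered by Lemma \ref{negl}(b). They include $\beta\bar z_ke^{i(2\phi_1-\phi_k)}$ for $k\ne1$, because $\xi_k\ne\xi_1$. Terms with phase $\phi_k$, $k\ne0$, that contain $v$ or $\bar v$ are covered by Lemma \ref{negl}(a), because $\xi_k\ne0$. The other terms with phase $\phi_k$, $k\ne0$, cancel up to $O(1/L)$ by the equations for $a_k$. Here we use that $\partial_t+2L\xi_2\partial_x$ annihilates the extra factor in $z_2$. The terms with phase $0$ contain $v$ or $\bar v$, so their other factors may be evaluated at $x=0$ with an error $O(1/L)$. They then cancel by the equation for $v$.

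Finally, $U_L$ is bounded in $C([0,1];M)$, and $U_L\to v$ in $\mathcal T$ by an integration by parts. By Lemma \ref{basic}, $\limsup\|U_L(0)\|\le\|v(0)\|+C\varepsilon$. Now apply \eqref{lsc}.
\end{proof}

\section{Second reduction}

We now use each control to create the waves that produce a stronger one.

\begin{proposition}[Second reduction, the plane]\label{plane2}
There is an absolute constant $\delta_\infty$ such that $E(P,G)$ is $\delta_\infty$-admissible for all Schwartz functions $P,G$ supported in $[\frac18,\frac38]$.
\end{proposition}

\begin{proof}
For $j\ge-1$ let $J_j=[\frac18-2^{-j-4},\frac38+2^{-j-4}]$. For $j\ge0$ choose a smooth real $\theta_j$ with support in the interior of $J_{j-1}$, such that $\theta_j=1$ on $J_j$ and $|\theta_j'|\lesssim2^j$. Let $A_0$ be a large constant. Put $A_{-1}=0$ and, for $j\ge0$,
\[
A_j=4^jA_0,\qquad K_j=c_02^{-j}A_j=c_02^jA_0,
\]
\begin{align*}
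Q_j(t)&=A_j\theta_j(t)\exp\Big(-i\int_0^t\big[A_j^2\theta_j^2+2A_{j-1}^2\big]ds\Big),\\
\Pi_j(t,Z)&=A_j\theta_j(t)\psi(Z)\exp\Big(-i\int_0^t\big[A_j^2\theta_j^2(\psi(Z)^2+2)+2A_{j-1}^2\big]ds\Big).
\end{align*}
We prove the following statement by induction, with $\delta_{j+1}=\delta_j+C2^{-j}$.

\smallskip
\noindent$(H_j)$ \emph{There is $\ell_j$ such that $E(\Pi_j(t,y/\ell),G)$ is $\delta_j$-admissible for every $\ell\ge\ell_j$ and every Schwartz $G$ supported in $J_j$ with $\|G\|_*\le K_j$.}
\smallskip

\textbf{Step 1: the case $j=0$.} We use Proposition \ref{plane1} with $W=f_1=f_2=0$ and $\delta=0$. The function
\[
a_2=z\,e^{-i|z|^2Y/2},\qquad z=Q_0(t-Y/2)\psi(X-Y),
\]
solves \eqref{a2}, and $a_2(t,0,0)=Q_0(t)$. We solve \eqref{a1} with $a_1(t,y,0)=\Pi_0(t,y/\ell)$ along the characteristics $X=2(t-s)$, as we did for \eqref{a3}. Up to a unimodular factor independent of $y$, each slice is $\tilde a(t-s,y/\ell)$, where
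\[
i\partial_\tau\tilde a+\ell^{-2}\partial_Z^2\tilde a=|\tilde a|^2\tilde a,\qquad\tilde a(0,Z)=\Pi_0(s,Z).
\]
Compare $\tilde a$ with $\tilde a(0)e^{-i\tau|\tilde a(0)|^2}$, whose residual is $O(\ell^{-2})$ in $H^3$. By Gronwall's inequality, $\tilde a$ is bounded in $H^3\subset C_b^2$, uniformly for $|\tau|\le1$, all $s$ and all large $\ell$. By Lemma \ref{basic}(1) and (5), $\delta'$ is bounded in terms of $A_0$ alone. This gives $(H_0)$ with some finite $\delta_0$.

\textbf{Step 2: creation of two waves.} Assume $(H_j)$. Let $P(t,y)$ be Schwartz and supported in $J_j$, and let $Q=Q_{j+1}$. Define
\begin{align*}
G_1(t,y)&=\frac{i\partial_tP+\partial_y^2P-(|P|^2+2|Q|^2+2A_j^2)P}{\Pi_j(t,0)},\\
G_2(t)&=\frac{i\dot Q-(|Q|^2+2A_j^2)Q}{\Pi_j(t,0)}
\end{align*}
for $t\in J_j$, where $|\Pi_j(t,0)|=A_j$, and extend them by zero. We claim that if
\begin{equation}\label{G1}
\|G_1\|_*\le K_j/2,
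\end{equation}
then $E(P,G)$ is $\delta_{j+1}$-admissible for all $G$ supported in $J_{j+1}$ with $\|G\|_*\le K_{j+1}$.

Put $Z=(X-2t)/4$, $Z'=(Y-2t)/4$ and
\[
W=2|\Pi_j(t,Z)|^2,\qquad f_1=\Pi_j(t,Z)G_1(t,y),\qquad f_2=\Pi_j(t,Z)G_2(t)\psi(Z').
\]
We solve \eqref{a2} and then \eqref{a1} with zero initial data. For fixed $(Z,Z')$, the first is an ordinary differential equation. For fixed $Z$, the second is a forced cubic equation on the line, with a real potential depending only on $t$. Both have solutions on $[0,1]$, which are Schwartz and compactly supported in the slow variables.

For $|Z|\le1$ we have $\Pi_j(t,Z)=\Pi_j(t,0)$. By uniqueness, $a_2=Q$ for $|Z|,|Z'|\le1$. Since $|Z'|\le\frac12$ when $Y=0$, it follows that $a_1=P$ for $|Z|\le1$. In particular $a_1(t,y,0)=P(t,y)$ and $a_2(t,0,0)=Q(t)$.

With these choices, exchange the coordinates in $E(\Pi_j(t,\cdot/4L),G_L)$ and apply the Galilean map with frequency $(L,0)$. The result is exactly \eqref{EL}, provided that
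\[
G_L(t,y)=G_1(t,y)+G_2(t)\,\psi\Big(\frac{y-2Lt}{4L}\Big)e^{i(Ly-L^2t)} .
\]
By the choice of $Q_{j+1}$, we have $|G_2|=A_{j+1}|\theta_{j+1}'|/A_j\lesssim2^j$. If $A_0$ is a large absolute constant, \eqref{G1} gives
\[
\|G_L\|_*\le K_j/2+C2^j\le K_j\qquad\text{for all }L .
\]
By $(H_j)$, equation \eqref{EL} is $\delta_j$-admissible as soon as $4L\ge\ell_j$. Proposition \ref{plane1}, with $\delta'=0$, $A=A_{j+1}$ and $J=J_{j+1}$, proves the claim.

\textbf{Step 3: the induction.} Take $P=\Pi_{j+1}(t,y/\ell)$. The phase of $\Pi_{j+1}$ cancels the potential terms in $G_1$. What remains is a fixed smooth function of $(t,y/\ell)$, of modulus at most $4|\theta_{j+1}'|$, plus a term that is $O(\ell^{-2})$ in $C_b^2$. By Lemma \ref{basic}(1),
\[
\limsup_{\ell\to\infty}\|G_1\|_*\le C2^j
\]
with an absolute constant $C$. If $A_0$ is large, \eqref{G1} holds for all large $\ell$, with a threshold that does not involve $G$. This proves $(H_{j+1})$.

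\textbf{Step 4: arbitrary controls.} Put $\delta_\infty=\lim\delta_j$, and let $P,G$ be supported in $[\frac18,\frac38]$. The equation $E(P,G)$ is unchanged if we replace $(P,G)$ by $(e^{-i\lambda t}P,e^{i\lambda t}G)$. We do so with $\lambda=2A_{j+1}^2+2A_j^2$. Then, in terms of the original $P$,
\[
\|G_1\|_*=A_j^{-1}\big\|i\partial_tP+\partial_y^2P-|P|^2P\big\|_* .
\]
For large $j$, both \eqref{G1} and $\|G\|_*\le K_{j+1}$ hold. Step 2 completes the proof.
\end{proof}

\begin{proposition}[Second reduction, the line]\label{line2}
Let $n=1$ and $\kappa\ge2$. There is a constant $C$ such that, for every $\Lambda$, some function $a(t)$ independent of $x$ satisfies $\cost(a)\le C$ and $|a|\ge\Lambda$ on $[\frac12,1]$.
\end{proposition}

\begin{proof}
The pair $(g_0,B_0)=(\rho^\kappa,0)$ is $0$-admissible. Apply Proposition \ref{line1} repeatedly, first with a large $\varepsilon_0$ and then with $\varepsilon_j=2^{-j}$ for $j\ge1$. This gives pairs $(g_j,B_j)$ that are all $\delta$-admissible, with $\delta=C\sum_j\varepsilon_j<\infty$.

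Choose $A$ so large that
\[
2^{-2\kappa j}\exp(2^{j-1}A)\ge4^{j+1}A\qquad\text{for all }j\ge1,
\]
and choose $\varepsilon_0$ so that the constant $B_1$ is at least $4A$. Since
\[
B_{j+1}(t)\ge2^{-2\kappa j}\exp\int_0^tB_j,
\]
induction gives $B_j\ge4^jA$ on $[\frac12-2^{-j},1]$.

Fix $j$. Define $h$ and $\beta$ by \eqref{lock} with $B=B_j$, $h(0)=1$ and $\Omega=g_j(t,h^2)$. Let $z(t,Z)$ solve
\[
i\partial_tz=g_j(t,|z|^2)z+\beta\bar z,\qquad z(0,Z)=\psi(Z).
\]
The residual of $U_L=z(t,x/L)$ in \eqref{Eg}, with $g=g_j$, is $O(L^{-2})$ in $M$. Also $U_L\to a:=z(t,0)$ in $\mathcal T$. By \eqref{lsc}, $\cost(a)\le\delta+C$. On $[\frac12,1]$ we have $|a|=h\ge\exp(2^jA)$, and $j$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $f=\sum_{k=1}^Nh_k(x)p_k(y)$ with $h_k,p_k\in\mathscr S(\R)$. Choose real functions $\zeta_k\in C_c^\infty(-1,0)$ with disjoint supports and $\int\zeta_k^2=1$. With $s=L(t-\frac38)$, put
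\[
P_L=\sum_k\zeta_k(s)p_k(y),\qquad G_L=iL\sum_k\zeta_k(s)h_k(x),\qquad U_L=-i\int_0^tP_LG_L\,dt' .
\]
Then $U_L$ is bounded in $C([0,\frac38];\mathscr S)$, with $U_L(0)=0$ and $U_L(\frac38)=f$. Its residual in $E(P_L,G_L)$ is
\[
\Delta U_L-\big(|U_L|^2+2|P_L|^2\big)U_L .
\]
This is bounded in $M$ and vanishes for $t\le\frac38-\frac1L$, so it is negligible on $[0,\frac38]$.

By Lemma \ref{stab}, the solution $v_L$ of $E(P_L,G_L)$ with $v_L(0)=0$ satisfies $v_L(\frac38)\to f$ in $M$. For $t\ge\frac38$ it solves \eqref{NLS}. By Proposition \ref{plane2}, $\cost(v_L)\le\delta_\infty$.

Functions of the form $f$ are dense in $\mathscr S(\R^2)$, so $v_L(\frac38)$ can be made arbitrarily close to $w(\frac38)$ in $M$. By Lemma \ref{stab} again, $v_L$ is then uniformly close to $w$ on $[\frac38,1]\times\R^2$. Hence $\cost(w)\le\delta_\infty$, and the theorem holds with $C_0=\delta_\infty+1$.
\end{proof}

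\begin{proof}[Proof of Theorem \ref{thmA}]
For $n=1$, apply Proposition \ref{line2} with $\Lambda+1$ and the definition of the cost.

For $(n,\kappa)=(2,1)$, let $w_L$ be the solution with datum $f_L=(\Lambda+1)\psi(x/L)\psi(y/L)$. By Lemma \ref{stab}, $w_L-f_Le^{-itf_L^2}\to0$ uniformly on $[0,1]\times\R^2$. Apply Theorem \ref{thmB} to $w_L$ with $L$ large, $\eta$ small, and $\varphi$ supported in $|x|\le R$.

In every other case, take a solution of the basic case with the same $\kappa$, and regard it as independent of the additional variables. This changes neither the equation nor the norm.
\end{proof}

\begin{remark}
We compare the argument with earlier ones. Approximation by resonant fast waves is weakly nonlinear geometric optics, as developed by Carles, Dumas and Sparber \cite{CDS}. Step 1 of Proposition \ref{plane2} uses the small dispersion limit of \cite{CCT}. Resonant rectangles drive the growth of Sobolev norms in \cite{CKSTT}, and quintic resonances on the circle are studied in \cite{GT}. The idea of generating new forces by rapidly oscillating controls is due to Agrachev and Sarychev \cite{AS}, and was applied to the planar cubic equation with an external force in \cite{S}. The term $\beta\bar v$ is the parametric amplifier of nonlinear optics.

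In the present setting there is no external force, and all controls must be encoded in the datum. The new point is that the mass and energy needed for this can be carried by long wave trains, which are nested so that their total $M_{\infty,1}$ norm stays bounded.
\end{remark}

\section{Applications to long-time growth and weighted spaces}

\begin{proof}[Proof of Theorem \ref{thmC}]
As before, it suffices to treat the basic cases. If $u$ solves \eqref{NLS}, so does $\lambda^{1/\kappa}u(\lambda^2t,\lambda x)$. Take $\lambda^2=2^{-k}$, and take $\Lambda$ in Theorem \ref{thmA} large depending on $k$. By Lemma \ref{basic}(4), we obtain global Schwartz solutions $u_k$ with
\begin{equation}\label{uk}
\|u_k(0)\|\le C2^{-k/(2\kappa)},\qquad\|u_k(t)\|_{L^\infty}\ge\Phi(t)+2\quad(2^{k-1}\le t\le2^k).
\end{equation}
Choose $k_0\ge1$ such that $\sum_{k\ge k_0}\|u_k(0)\|\le\delta$ and $2^{k_0}\lesssim\delta^{-2\kappa}$.

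Put $V_{k_0-1}=0$. Given the Schwartz solution $V_{k-1}$, consider $V_{k-1}+u_k(\cdot-z)$. As $|z|\to\infty$, its residual in \eqref{NLS} tends to zero with all $x$-derivatives, uniformly for $|t|\le2^k$. By Lemma \ref{stab} and the spatial decay of the two summands, we can choose $z_k$ so that the solution $V_k$ with datum $V_{k-1}(0)+u_k(0,\cdot-z_k)$ satisfies, for $|t|\le2^k$,
\begin{gather}
\|V_k(t)-V_{k-1}(t)-u_k(t,\cdot-z_k)\|\le2^{-k},\label{glue1}\\
\|V_k(t)\|_{L^\infty}\ge\max\big(\|V_{k-1}(t)\|_{L^\infty},\|u_k(t)\|_{L^\infty}\big)-2^{-k}.\label{glue2}
\end{gather}

Fix $T$. For large $k$ the contraction argument for small data gives
\[
\|u_k\|_{C([-T,T];M)}\le C_T2^{-k/(2\kappa)} .
\]
By \eqref{glue1}, $V_k$ converges in $C([-T,T];M)$ for every $T$. The limit $u$ is a global solution with $\|u(0)\|\le\delta$. If $k\ge k_0$ and $2^{k-1}\le t\le2^k$, then \eqref{uk} and \eqref{glue2} give
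\[
\|u(t)\|_{L^\infty}\ge\|u_k(t)\|_{L^\infty}-\sum_{l\ge k}2^{-l}\ge\Phi(t).\qedhere
\]
\end{proof}

The same construction shows that any prescribed growth bound is exceptional. Let $M^0$ be the closure of $\mathscr S$ in $M$.

\begin{corollary}
Let $(n,\kappa)=(2,1)$, or let $n=1$ and $\kappa\ge2$. Let $\Phi$ be positive and continuous. The set of data whose solution exists for all $t\ge0$ and satisfies $\|u(t)\|_{L^\infty}=O(\Phi(t))$ is meager in $M^0$.
\end{corollary}

\begin{proof}
Let $S_N$ be the set of data for which $\|u(t)\|_{L^\infty}\le N\Phi(t)$ for all $t\ge0$. Take the solutions \eqref{uk} for the function $N\Phi$. Add a distant translate of $u_k(0)$, with $k$ large, to any given Schwartz datum. As in \eqref{glue2}, we obtain an arbitrarily close Schwartz datum whose solution exceeds $N\Phi(t)+1$ in $L^\infty$ at $t=2^k$. By Lemma \ref{stab}, a neighborhood of this datum misses $S_N$. So each $S_N$ is nowhere dense.
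\end{proof}

Finally, no choice of weights in the target space restores an estimate. Let $M_{p,q}^{m,\omega}$ and $W_{p,q}^{m,\omega}$ be the weighted modulation and Wiener amalgam spaces of \cite{GCFZ}. Here $0<p,q\le\infty$, and the frequency weight $m$ and spatial weight $\omega$ are positive and polynomially moderate.

\begin{corollary}
Let $(n,\kappa)\ne(1,1)$ and $T>0$. Let $\mathcal Y$ be any of the spaces $M_{p,q}^{m,\omega}$ or $W_{p,q}^{m,\omega}$. There is no nondecreasing function $F:[0,\infty)\to[0,\infty)$ such that
\[
\|u(T)\|_{\mathcal Y}\le F\big(\|u(0)\|_{M_{\infty,1}}\big)
\]
for all smooth global solutions of \eqref{NLS}. In the basic cases, such an estimate fails already for Schwartz solutions.
\end{corollary}

\begin{proof}
A fixed dilation is bounded on $M$. So Theorem \ref{thmA} and scaling give a bounded set of data whose solutions at time $T$ are unbounded in $\mathscr S'$. Each space $\mathcal Y$ embeds continuously in $\mathscr S'$.
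\end{proof}

\end{document}
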